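\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\ddb}{i\partial\bar\partial}
\numberwithin{equation}{section}

\title[Non-plurithinness in generic submanifolds]
{A short proof that sets of full measure in a generic submanifold are non-plurithin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:} Sadullaev and Zeriahi proved that a generic
submanifold $M\subset\C^n$ of class $C^2$ stays non-plurithin at all of its
points when a null set is removed from it. We give a short proof in which
analytic discs are replaced by an integration by parts against explicit test
functions. The proof shows that a subset of $M$ has density zero at every
point of $M$ where it is plurithin. This also answers the question at the end
of their paper.

\section{Introduction}

A real submanifold $M\subset\C^n$ is called {\it generic} if
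$T_zM+JT_zM=\C^n$ for all $z\in M$, where $J$ is multiplication by $i$. The
basic examples are $\R^n$ and real hypersurfaces. We write $m$ for the real
dimension of $M$ and $k=2n-m\le n$ for its codimension. Subsets of $M$ are
measured by the Hausdorff outer measure $H_m$, and need not be measurable. The
open ball with centre $p$ and radius $r$ is denoted by $B(p,r)$.

\medskip
\noindent{\bf Definition.} {\it A set $E\subset\C^n$ is plurithin at $p$ if
some function $u$, plurisubharmonic near $p$, satisfies
$$
\limsup_{z\to p,\ z\in E\setminus\{p\}}u(z)<u(p).
$$
The left side is $-\infty$ if $p$ is not a limit point of $E$.}
\medskip

We prove the following statement.

\medskip
\noindent{\bf Theorem.} {\it Let $M\subset\C^n$ be a generic submanifold of
class $C^2$ and dimension $m$. If $E\subset M$ is plurithin at $p\in M$, then
\begin{equation}\label{density}
\lim_{r\to0}\frac{H_m(E\cap B(p,r))}{r^m}=0 .
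\end{equation}
In particular, if $I\subset M$ and $H_m(I)=0$, then $M\setminus I$ is
non-plurithin at every point of $M$.}
\medskip

The second assertion is the main theorem of A.~Sadullaev and A.~Zeriahi
[SZ12]. They asked whether it is enough for $I$ to have density zero at the
point considered, and \eqref{density} shows that it is. Earlier, A.~Edigarian
and J.~Wiegerinck [EW10] had treated pluripolar sets $I$, for $M$ of class
$C^1$ only.

Both papers attach analytic discs to $M$. The proof in [SZ12] solves Bishop's
equation with smooth dependence on parameters, by a theorem of B.~Coupet
[C92]. It then estimates three Jacobians to find enough discs whose boundaries
meet $I$ in zero length, and it reaches the case $m>n$ by slicing. The proof
below uses no discs and treats all dimensions together. Its tools are Stokes'
formula, Fatou's lemma and the submean value inequality.

The ideas have the following sources. The lemma of Section 2 is a form of the
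Chern--Levine--Nirenberg inequality, and its proof is the classical one
([CLN69], [D12, Ch.~III, \S3]). Convex functions of the defining equations of
$M$ were combined with integration by parts by D.-V.~Vu [V18, \S4] and by
B.~Berndtsson [B22], in order to bound the mass of a positive closed current
near $M$. These two works are the closest to ours. Both go on to prove
exponential integrability of plurisubharmonic functions on $M$: Vu by means
of discs, for $M$ of class $C^3$ (or $C^{2,\alpha}$), and Berndtsson by means
of Newtonian potentials, for smooth $M$. J.-P.~Rosay [R10, Part V] had also
avoided discs in showing that generic submanifolds are not pluripolar.

What we add is the observation that $k$ such convex functions, multiplied by a
cut-off, directly bound the integral of a plurisubharmonic function over
$M\cap B(p,r)$. The bound has the right dependence on $r$, and the theorem
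follows on letting $r\to0$.

\section{Integration by parts}

Put $\beta=\ddb|z|^2$, so that $\beta^n$ is a constant multiple of the
Lebesgue measure $dV$. Recall that a wedge product of $n$ non-negative
$(1,1)$-forms is non-negative. Hence such a product is monotone in each factor.
We call $v$ {\it plurisuperharmonic} if $-v$ is plurisubharmonic and is not
identically $-\infty$ on any component of its domain. Such a function is lower
semicontinuous and locally integrable.

\medskip
\noindent{\bf Lemma.} {\it Let $v$ be plurisuperharmonic near the closure of a
ball $B\subset\C^n$. Let $\varphi_1,\dots,\varphi_k$, where $k\le n$, be
non-negative $C^2$ functions with compact support in $B$ such that
$\omega_j:=\beta+\ddb\varphi_j\ge0$. Then}
\begin{equation}\label{cln}
\int_B v\,\omega_1\wedge\dots\wedge\omega_k\wedge\beta^{n-k}
\le\int_B v\,\beta^n .
\end{equation}

\begin{proof}
Suppose first that $v$ and the $\varphi_j$ are smooth. The form
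$T_j=\omega_1\wedge\dots\wedge\omega_{j-1}\wedge\beta^{n-j}$ is closed, so
Stokes' formula gives
$$
\int_B v\,(\omega_j-\beta)\wedge T_j
=\int_B v\,\ddb\varphi_j\wedge T_j
=\int_B\varphi_j\,\ddb v\wedge T_j\le0 .
$$
The sum over $j=1,\dots,k$ telescopes to \eqref{cln}.

In general, convolve $v$ and the $\varphi_j$ with a non-negative mollifier of
small support. This preserves the hypotheses, since $\beta$ has constant
coefficients. The regularizations converge to $v$ in $L^1(B)$ and to
$\varphi_j$ in $C^2$, so \eqref{cln} passes to the limit.
\end{proof}

\section{Proof of the theorem}

We take $p=0$ and write $B_r=B(0,r)$. In steps $1^0$--$3^0$ we find $r_0>0$
and $C>0$ such that
\begin{equation}\label{trace}
\int_{M\cap B_r}v\,dH_m\le\frac{C}{r^{k}}\int_{B_{2r}}v\,dV
\end{equation}
whenever $0<r<r_0$ and $v$ is plurisuperharmonic near $\overline B_{2r}$ and
non-negative on $B_{2r}$. Step $4^0$ deduces the theorem. Inequality
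\eqref{trace} is trivial for $k=0$, so in proving it we assume $k\ge1$. All
constants depend only on the germ of $M$ at $0$.

\medskip
${\bf 1^0.}$ {\it Local equations.} Choose real orthonormal coordinates
$(x,y)\in\R^m\times\R^k$ on $\C^n$ with $T_0M=\{y=0\}$. Near $0$, the manifold
$M$ is a graph $y=h(x)$, where $h$ is $C^2$, $h(0)=0$ and $Dh(0)=0$. Set
$$
\rho_j=y_j-h_j(x),\qquad
\gamma_j=i\partial\rho_j\wedge\bar\partial\rho_j\ge0,\qquad j=1,\dots,k.
$$
At $0$, the common kernel of $\partial\rho_1,\dots,\partial\rho_k$ is
$T_0M\cap JT_0M$. Because $M$ is generic, this space has complex dimension
$m-n=n-k$, so the $k$ forms are linearly independent over $\C$. By continuity
there is $c>0$ such that, near $0$,
\begin{equation}\label{generic}
\gamma_1\wedge\dots\wedge\gamma_k\wedge\beta^{n-k}\ge c\,dV .
\end{equation}
Fix $r_0\in(0,1)$ such that the graph representation, the bound $\|Dh\|\le1$
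and \eqref{generic} hold in a neighbourhood of $\overline B_{2r_0}$.

\medskip
${\bf 2^0.}$ {\it The test functions.} Let $0<\varepsilon<r<r_0$ and
$g(t)=\sqrt{t^2+\varepsilon^2}$. Then $|g'|\le1$ and
$$
g''(t)=\varepsilon^{-1}K(t/\varepsilon),\quad\text{where}\quad
K(t)=(1+t^2)^{-3/2},\quad \int_\R K(t)\,dt=2 .
$$
Take $\chi\in C_c^\infty(B_{2r})$ with $0\le\chi\le1$, $\chi=1$ on $B_r$,
$D\chi=O(1/r)$ and $D^2\chi=O(1/r^2)$. The product rule gives
\begin{align*}
\ddb\big(\chi\,g(\rho_j)\big)
={}&\chi\,g''(\rho_j)\,\gamma_j+g(\rho_j)\,\ddb\chi\\
&+g'(\rho_j)\big(\chi\,\ddb\rho_j+i\partial\chi\wedge\bar\partial\rho_j
+i\partial\rho_j\wedge\bar\partial\chi\big).
\end{align*}
On $B_{2r}$ we have $g(\rho_j)\le|\rho_j|+\varepsilon=O(r)$, and the first and
second derivatives of $\rho_j$ are $O(1)$. So all terms on the right except
the first are $O(1/r)$. Their sum is therefore at least $-(A/r)\beta$, with
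$A>0$ independent of $r$ and $\varepsilon$. The non-negative functions
$\varphi_j=(r/A)\,\chi\,g(\rho_j)$ thus satisfy
$$
\omega_j=\beta+\ddb\varphi_j\ \ge\ \frac rA\,\chi\,g''(\rho_j)\,\gamma_j\ \ge\ 0 .
$$
Multiply these $k$ inequalities, use \eqref{generic}, and apply the Lemma on
$B_{2r}$. As $v\ge0$, and $\chi=1$ on $B_r$, we obtain
\begin{equation}\label{eps}
\int_{B_r}v\,\prod_{j=1}^k g''(\rho_j)\,dV
\le\frac{C_1}{r^k}\int_{B_{2r}}v\,dV .
\end{equation}

\medskip
${\bf 3^0.}$ {\it The limit $\varepsilon\to0$.} Let $w=v$ on $B_r$ and $w=0$
elsewhere. This function is non-negative and lower semicontinuous on $\C^n$.
The substitution $y=h(x)+\varepsilon t$ turns the left side of \eqref{eps}
into
$$
\int_{|x|<r}\int_{\R^k}w\big(x,h(x)+\varepsilon t\big)
\prod_{j=1}^kK(t_j)\,dt\,dx .
$$
By Fatou's lemma and lower semicontinuity, its lower limit as
$\varepsilon\to0$ is at least $2^k\int_{|x|<r}w(x,h(x))\,dx$. Since
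$\|Dh\|\le1$, we have $dH_m\le2^{m/2}dx$ on the graph, and \eqref{trace}
follows.

\medskip
${\bf 4^0.}$ {\it The limit $r\to0$.} Let $E\subset M$ be plurithin at $0$.
Then there are $\delta>0$ and a function $u$, plurisubharmonic near $0$, such
that $u(0)>-\infty$ and $u\le u(0)-\delta$ on $E\setminus\{0\}$ near $0$. For
small $r$ put
$$
s(r)=\sup_{B_{2r}}u,\qquad v=s(r)-u .
$$
Then $v\ge0$ on $B_{2r}$ and $v\ge\delta$ on $(E\cap B_r)\setminus\{0\}$. By
\eqref{trace} and the submean value inequality for $u$,
\begin{equation}\label{end}
\delta\,H_m(E\cap B_r)\le\int_{M\cap B_r}v\,dH_m
\le\frac{C}{r^k}\int_{B_{2r}}v\,dV\le C_2\,r^m\big(s(r)-u(0)\big).
\end{equation}
Since $u$ is upper semicontinuous, $s(r)\to u(0)$ as $r\to0$. This proves
\eqref{density}.

Finally, $M\cap B_r$ contains the graph of $h$ over $\{|x|<r/2\}$, so
$H_m(M\cap B_r)\ge c_1r^m$ with $c_1>0$. If $H_m(I)=0$, or merely
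$H_m(I\cap B_r)=o(r^m)$, then $E=M\setminus I$ violates \eqref{density}. Hence
it is non-plurithin at $0$. \qed

\medskip
\noindent{\bf Remarks.} (a) By \eqref{trace}, a plurisubharmonic function
$u\not\equiv-\infty$ on a domain is locally integrable on the part of $M$ in
that domain. This recovers the fact that pluripolar subsets of $M$ have
measure zero, due to Sadullaev [Sa76] in class $C^3$ and to Coupet [C92] in
class $C^2$.

(b) The last two inequalities of \eqref{end} hold for every plurisubharmonic
$u$ with $u(0)>-\infty$. Since $|u-u(0)|\le v+s(r)-u(0)$, every point of $M$
where $u$ is finite is a Lebesgue point of $u|_M$. For bounded subharmonic
functions and real lines in $\C$, this was proved in [SIR14].

\medskip
\noindent{\bf Open problem:} Step $2^0$ needs a bound on the second
derivatives of the $\rho_j$, so our argument, like that of [SZ12], does not
cover the $C^1$ manifolds of [EW10]. Is $M\setminus I$ still non-plurithin at
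every point of $M$ when $M$ is generic of class $C^1$ and $H_m(I)=0$?

\end{document}
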